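\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{convention}{Convention}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathbb{S}^t}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfU}{\mathfrak{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
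\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of the stochastic Perron theorem\\ for stochastic target games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar and Li showed that the two Perron envelopes of a stochastic target game are a viscosity sub-solution and a viscosity super-solution of a Hamilton--Jacobi--Bellman (HJB) equation. We give a short proof of their theorem. Both players are handled by one It\^o identity, for the squared shortfall below a test function, and by one pasting lemma. The proof needs no change of measure, no auxiliary state equation and no rescaling of the game. It also shows that two of the five hypotheses under which the value function was characterized follow from the other three.
\end{abstract}

\section{Introduction}

We will give a short proof of the main theorem of Bayraktar and Li \cite[Theorem~3.1]{BL}. It concerns a game in which a controller steers a scalar process $Y$ and must achieve $Y(T)\ge g(X(T))$ almost surely. Her opponent, nature, selects the model that drives $X$ and $Y$, and she may react to this choice without anticipating it. The theorem says that the infimum $v^+$ of the stochastic super-solutions is a viscosity sub-solution of the HJB equation of the game, and that the supremum $v^-$ of the stochastic sub-solutions is a viscosity super-solution. Since the value function lies between the two, comparison identifies it.

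Stochastic target problems go back to Soner and Touzi \cite{ST}. Games with a controlled loss were studied in \cite{BMN}. The almost sure game is due to Bouchard and Nutz \cite{BN}, who solved it under a concavity condition. That condition was removed in \cite{BL} by the stochastic Perron method, which Bayraktar and S\^{\i}rbu \cite{BS12,BS13} developed from the construction of Ishii \cite{Ishii} and which was applied to differential games in \cite{Sirbu}. The approach was extended to target problems with jumps in \cite{BL2}. The proofs in \cite{BL,BL2} are the closest to ours that we know of.

The work in a Perron argument lies in showing that a stochastic semi-solution remains one after it has been modified locally by a test function $\psi$. In \cite{BL} the PDE inequality is used on a band around the graph of $\psi$. One must then stop when $Y$ leaves the band and examine each kind of exit. The controller's strategy is obtained from an auxiliary SDE, and nature's case requires a change of measure. The terminal condition and the existence of a super-solution are first proved for monotone drifts and then extended by rescaling the game.

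We use the PDE inequality only \emph{on} the graph of $\psi$. The coefficients are Lipschitz in $y$, so replacing $Y$ by $\psi(\cdot,X)$ in them causes an error of order $|\psi(\cdot,X)-Y|$. It\^o's formula for the squared shortfall $((\psi(\cdot,X)-Y)^+)^2$ absorbs such an error, for either player and at any distance from the graph. This leads to the following.
\begin{itemize}
\item The theorem is proved for the classes of semi-solutions of \cite{BL} without the band, the auxiliary SDE, the change of measure or the rescaling. A single pasting lemma gives the lattice property and the local modifications, both in the interior and at the terminal time. Monotone approximating sequences are not needed.
\item The characterization of the value function and the dynamic programming principle hold without Assumptions~2.4 and~2.5 of \cite{BL}. In particular, the existence of a stochastic sub-solution need not be assumed there.
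\end{itemize}
Two conditions are used in \cite{BL} without being listed in the statement of its theorem: feedback controls are taken to be integrable, and a stochastic super-solution is taken to exist when $v^-$ is said to be bounded. We make both explicit, and we show by examples that the statement is false if either is dropped.

The definitions, the outer Perron argument and the quadratic terminal barrier are those of \cite{BL,BS13}, and the tools we add have precedents elsewhere. The squared positive part is a standard device in comparison theorems for backward SDEs \cite[Theorem~4.1]{EKPPQ}, as is the squared distance in stochastic viability \cite{BPQR}. Choosing the control at a nearby point of a stable set is in the spirit of extremal aiming \cite{KS}. One-sided bounds on the drift of a surplus in terms of its size and its volatility appear in state-constrained control \cite{BEI,BDE}. The pasting lemma imitates the classical one for superharmonic functions.

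Section~\ref{sec:prob} describes the game and its semi-solutions. Section~\ref{sec:main} contains the whole proof of the theorem, followed by the comparison principle and the consequences for the value function. The Appendix holds the two examples and the statement of Ishii's lemma, none of which is needed for the theorem.

\section{Statement of the problem}\label{sec:prob}

The assumptions are numbered as in \cite{BL}.

\subsection{The value function}

Write $\D=[0,T]\times\R^d$, $\D_{<T}=[0,T)\times\R^d$ and $\D_T=\{T\}\times\R^d$. Open sets, balls and boundaries are always relative to $\D$. Let $W$ be the canonical $d$-dimensional Brownian motion on Wiener space $(\Omega,\P)$. Let $\F^t=(\Fc^t_s)$ be the augmented filtration of its increments after $t$, and $\St$ the set of $\F^t$-stopping times with values in $[t,T]$. Fix $p\ge2$, a Borel set $U\subset\R^d$ and a nonempty bounded set $A\subset\R^d$. The sets $\Uc^t$ and $\Ac^t$ consist of the $\F^t$-predictable processes in $L^p(\P\otimes ds)$ with values in $U$ and $A$, respectively. For $(u,\alpha)\in\Uc^t\times\Ac^t$, the state $(X,Y)=(X^\alpha_{t,x},Y^{u,\alpha}_{t,x,y})$ starts from $(x,y)$ at time $t$ and solves
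\begin{equation}\label{eq:sde}
\begin{aligned}
dX(s)&=\mu_X(s,X(s),\alpha_s)\,ds+\sigma_X(s,X(s),\alpha_s)\,dW_s,\\
dY(s)&=\mu_Y(s,X(s),Y(s),u_s,\alpha_s)\,ds+\sigma_Y(s,X(s),Y(s),u_s,\alpha_s)\cdot dW_s.
\end{aligned}
\end{equation}

\begin{assumption}\label{A1}
The functions $\mu_X,\sigma_X,\mu_Y,\sigma_Y$ are continuous, with values in $\R^d$, $\R^{d\times d}$, $\R$, $\R^d$. For some constant $K$, and uniformly in the remaining variables, $\mu_X$ and $\sigma_X$ are bounded by $K$ and $K$-Lipschitz in $(t,x)$, while $\mu_Y$ and $\sigma_Y$ are bounded by $K(1+|u|+|y|)$ and $K$-Lipschitz in $y$.
\end{assumption}

\begin{definition}[Nonanticipating families]
A family of processes $\{Z^\alpha\}_{\alpha\in\Ac^t}$ is \emph{nonanticipating} if, for all $s\in[t,T]$ and $\alpha,\alpha'\in\Ac^t$, the paths of $Z^\alpha$ and $Z^{\alpha'}$ agree on $[t,s]$ almost surely on the event that those of $\alpha$ and $\alpha'$ do. A \emph{strategy} is a nonanticipating family $\mfu=\{\mfu[\alpha]\}$ in $\Uc^t$, and $\mfU(t)$ is the set of strategies. A family $\{\tau^\alpha\}\subset\St$ is nonanticipating if $\{\one_{[\tau^\alpha,T]}\}$ is.
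\end{definition}

The family $\{X^\alpha_{t,x}\}$ is nonanticipating by pathwise uniqueness. So is any family whose path up to each time $s$ is determined by the paths up to $s$ of finitely many nonanticipating families.

Given a bounded measurable $g:\R^d\to\R$, the value of the game is
\[
v(t,x)=\inf\bigl\{y:\ \exists\,\mfu\in\mfU(t)\text{ such that }Y^{\mfu[\alpha],\alpha}_{t,x,y}(T)\ge g(X^\alpha_{t,x}(T))\text{ a.s. for all }\alpha\in\Ac^t\bigr\}.
\]

\begin{definition}[Continuation]
A \emph{continuation of $\mfu\in\mfU(t)$} at a nonanticipating family $\{\tau^\alpha\}$ is a strategy $\mfu'$ with $\mfu'[\alpha]=\mfu[\alpha]$ on $[t,\tau^\alpha)$ for all $\alpha$. A \emph{continuation of $\alpha\in\Ac^t$} at $\tau\in\St$ is a control $\alpha'\in\Ac^t$ with $\alpha'=\alpha$ on $[t,\tau)$.
\end{definition}

A continuation at $\tau$ leaves $(X,Y)$ unchanged on $[t,\tau]$. (If nature continues against a fixed $\mfu$, nonanticipation at rational times gives $\mfu[\alpha']=\mfu[\alpha]$ on $[t,\tau)$.) A continuation at $\tau$ followed by one at $\theta\ge\tau$ is again a continuation at $\tau$. Switching controls at a stopping time preserves predictability, because the filtration is Brownian.

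\subsection{The HJB equation}

\begin{assumption}\label{A2}
For each $(t,x,y,z,a)\in\D\times\R\times\R^d\times A$, the equation $\sigma_Y(t,x,y,u,a)=z$ has exactly one solution $u=\hat u(t,x,y,z,a)$ in $U$. The map $\hat u$ is measurable, and it is continuous for each fixed $a$.
\end{assumption}

Put $f(t,x,y,z,a)=\mu_Y(t,x,y,\hat u(t,x,y,z,a),a)$. By the uniqueness in Assumption~\ref{A2},
\begin{equation}\label{eq:f}
\mu_Y(t,x,y,u,a)=f\bigl(t,x,y,\sigma_Y(t,x,y,u,a),a\bigr)\qquad\text{for all }u\in U.
\end{equation}
With $\mu_X$ and $\sigma_X$ evaluated at $(t,x,a)$, let
\[
H^a(t,x,y,p,M)=\mu_X\cdot p+\tfrac12\Tr[\sigma_X\sigma_X^\top M]-f(t,x,y,\sigma_X^\top p,a),\qquad H=\sup_{a\in A}H^a.
\]
Each $H^a$ is continuous. We write $\Lc^a\vp=\partial_t\vp+H^a(\cdot,\vp,D\vp,D^2\vp)$ and $\Lc\vp=\sup_a\Lc^a\vp$. The HJB equation is
\begin{equation}\label{eq:hjb}
\Lc\vp=0\quad\text{on }\D_{<T},\qquad \vp=g\quad\text{on }\D_T.
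\end{equation}
An upper semi-continuous (USC) function $V$ is a viscosity sub-solution if $V\le g$ on $\D_T$ and, for every $\vp\in C^{1,2}$, we have $\Lc\vp\ge0$ at each point of $\D_{<T}$ where $V-\vp$ has a local maximum equal to zero. For a lower semi-continuous (LSC) super-solution, reverse the inequalities and use minima. As usual, it suffices to test strict extrema.

\subsection{Stochastic solutions}

It is convenient to define the semi-solutions on an arbitrary open set $O\subset\D$. For a function $w$ on $\D$ and $\tau\in\St$, set
\[
\Delta^w(s)=w(s,X(s))-Y(s),\qquad \tau_O=\inf\{s\ge\tau:(s,X(s))\notin O\}\wedge T.
\]
In the next two definitions $(X,Y)$ is the state obtained after the continuation.

\begin{definition}[Stochastic super-solutions]\label{def:super}
A bounded continuous $w:\D\to\R$ belongs to $\Uc^+(O)$ if:
\begin{enumerate}
\item[(1)] $w\ge g$ on $O\cap\D_T$;
\item[(2)] given $(t,x,y)$ and a nonanticipating family $\{\tau^\alpha\}$, every $\mfu\in\mfU(t)$ has a continuation at $\{\tau^\alpha\}$ such that, for all $\alpha\in\Ac^t$,
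\[
\Delta^w\le0\text{ on }[\tau^\alpha,\tau^\alpha_O]\qquad\text{a.s. on }\{\Delta^w(\tau^\alpha)<0\}.
\]
\end{enumerate}
\end{definition}

\begin{definition}[Stochastic sub-solutions]\label{def:sub}
A bounded continuous $w:\D\to\R$ belongs to $\Uc^-(O)$ if:
\begin{enumerate}
\item[(1)] $w\le g$ on $O\cap\D_T$;
\item[(2)] given $(t,x,y)$, $\mfu\in\mfU(t)$ and $\tau\in\St$, every $\alpha\in\Ac^t$ has a continuation at $\tau$ such that
\[
\P\bigl(B\cap\{\Delta^w(\rho\wedge\tau_O)>0\}\bigr)>0
\]
for all $\rho\in\St$ with $\rho\ge\tau$ and all nonnull $B\in\Fc^t_\tau$ contained in $\{\Delta^w(\tau)>0\}$.
\end{enumerate}
\end{definition}

Let $\Uc^\pm=\Uc^\pm(\D)$. Taking $\tau=t$ and looking at time $T$, we see that the controller wins from every $y>w(t,x)$ if $w\in\Uc^+$, and from no $y<w(t,x)$ if $w\in\Uc^-$. Hence
\begin{equation}\label{eq:sandwich}
v^-:=\sup_{w\in\Uc^-}w\ \le\ v\ \le\ \inf_{w\in\Uc^+}w=:v^+.
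\end{equation}
As envelopes of continuous functions, $v^+$ is USC and $v^-$ is LSC.

\begin{remark}
The classes $\Uc^\pm$ are those of \cite[Definitions~2.4 and~2.5]{BL}. Each concatenation $\mfu\otimes_{\tau^\alpha}\tilde\mfu$ considered there is a continuation, and a continuation $\mfu'$ equals $\mfu\otimes_{\tau^\alpha}\mfu'$. By path continuity, an inequality holds at all stopping times after $\tau^\alpha$ if and only if it holds on $[\tau^\alpha,T]$. For sub-solutions only one member of the family $\{\tau^\alpha\}$ matters, and constant families are nonanticipating. We have corrected two misprints: the argument of $f$ in $H^a$ is $\sigma_X^\top p$, and in Definition~\ref{def:sub} the continued control drives $X$ as well as $Y$, as it does in the proofs of \cite{BL}.
\end{remark}

\subsection{Additional technical assumptions}

\begin{assumption}\label{A3}
For some constant $L$ and all $a\in A$, the function $f(\cdot,a)$ is $L$-Lipschitz in $(t,x,y,z)$ and $|f(t,x,y,z,a)|\le L(1+|y|+|z|)$.
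\end{assumption}

Under this assumption the $H^a$ are locally bounded and locally Lipschitz uniformly in $a$, so $H$ is finite and continuous.

\begin{assumption}\label{A4}
The function $\sup_{u\in U}|\mu_Y|/(1+|\sigma_Y|)$ of $(t,x,y,a)$ is locally bounded.
\end{assumption}

\begin{assumption}\label{A5}
$\Uc^-\ne\varnothing$.
\end{assumption}

Step~1.1 and Appendix~A.1 of \cite{BL} treat controls built from $\hat u$ as elements of $\Uc^t$. Their integrability does not follow from the assumptions above (see Section~\ref{app:int}), so we record it.

\begin{convention}\label{conv}
Whenever Assumption~\ref{A3} is imposed, feedback controls are understood to be admissible: $\hat u(\cdot,X^\alpha_{t,x},\eta,\zeta,\alpha)\in L^p(\P\otimes ds)$ for all $\alpha\in\Ac^t$ and all bounded predictable $\eta,\zeta$.
\end{convention}

This holds, for example, if $\hat u$ is bounded when $(y,z)$ is bounded. The proof also works if one grants only the admissibility of the particular feedback used in \cite{BL}; see Remark~\ref{rem:feedback}.

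\subsection{When $\Uc^+$ and $\Uc^-$ are not empty}

\begin{proposition}\label{prop:nonempty}
Let Assumptions~\ref{A1}--\ref{A3} hold, and set $h(t,x)=(1+\|g\|_\infty)e^{L(T-t)}-1$. Then $h\in\Uc^+$ and $-h\in\Uc^-$, and Assumptions~\ref{A4} and~\ref{A5} are satisfied.
\end{proposition}

The proof is given after Lemma~\ref{lem:verif}.

\section{The main result and its proof}\label{sec:main}

Assumptions~\ref{A1} and~\ref{A2} are in force throughout this section. The first lemma is the only estimate that we need.

\begin{lemma}[Squared shortfall]\label{lem:ito}
Let $d\Delta=b\,ds+\lambda\cdot dW$ on $[t,T]$, where $\Delta(t)$ is a constant and $b,\lambda\in L^2(\P\otimes ds)$ are $\F^t$-predictable. Let $\tau\le\rho$ be in $\St$, let $B\in\Fc^t_\tau$ and $C\ge0$, and put $J=\{(s,\omega):\tau\le s<\rho,\ \Delta(s)>0\}$.
\begin{enumerate}
\item[(1)] Suppose that $b\le C\Delta$ and $|\lambda|\le C\Delta$ on $J$. If $\Delta(\tau)\le0$ on $B$, then $\Delta(\rho)\le0$ a.s. on $B$.
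\item[(2)] Suppose that $b\ge-C(\Delta+|\lambda|)$ on $J$. If $\Delta(\tau)>0$ on $B$ and $\P(B)>0$, then $\P(B\cap\{\Delta(\rho)>0\})>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=(\Delta^+)^2$. The It\^o--Tanaka formula gives $dS=2\Delta^+d\Delta+\one_{\{\Delta>0\}}|\lambda|^2ds$. Since $\sup_s|\Delta(s)|$ and $\lambda$ are square integrable, the stochastic integral is a martingale by the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities. Hence, for every $c\in\R$,
\[
\E\bigl[\one_Be^{c\rho}S(\rho)\bigr]=\E\bigl[\one_Be^{c\tau}S(\tau)\bigr]
+\E\Bigl[\one_B\int_t^T\one_J\,e^{cs}\bigl(c\Delta^2+2\Delta b+|\lambda|^2\bigr)\,ds\Bigr].
\]
In case (1) take $c=-(2C+C^2)$. The integrand is nonpositive, so the left side vanishes. In case (2) take $c=2C+C^2$. Then $c\Delta^2+2\Delta b+|\lambda|^2\ge(C\Delta-|\lambda|)^2\ge0$ on $J$, so the left side is positive.
\end{proof}

Call $\psi\in C^{1,2}(\D)$ \emph{smooth} if it is bounded together with its derivatives. When $O$ is bounded, a cut-off makes any $C^{1,2}$ function smooth without changing it near $\overline O$. We use such cut-offs without further mention.

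\begin{lemma}[Verification]\label{lem:verif}
Let $O\subset\D$ be open and let $\psi$ be smooth.
\begin{enumerate}
\item[(1)] Under Assumption~\ref{A3}, if $\psi\ge g$ on $O\cap\D_T$ and $\Lc\psi\le0$ on $O$, then $\psi\in\Uc^+(O)$.
\item[(2)] If $\psi\le g$ on $O\cap\D_T$ and one of the following holds for some $a\in A$, then $\psi\in\Uc^-(O)$:
\begin{enumerate}
\item[(i)] Assumption~\ref{A3} is satisfied and $\Lc^a\psi\ge0$ on $O$;
\item[(ii)] Assumption~\ref{A4} is satisfied, $O$ is bounded and $\Lc^a\psi>0$ on $\overline O$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G^a=\partial_t\psi+\mu_X(\cdot,a)\cdot D\psi+\frac12\Tr[\sigma_X\sigma_X^\top(\cdot,a)D^2\psi]$ and $z^a=\sigma_X(\cdot,a)^\top D\psi$. Under any controls $(u,\alpha)$, the process $\Delta=\Delta^\psi$ has the square integrable drift and volatility
\[
b=G^{\alpha_s}(s,X)-\mu_Y(s,X,Y,u_s,\alpha_s),\qquad
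\lambda=z^{\alpha_s}(s,X)-\sigma_Y(s,X,Y,u_s,\alpha_s).
\]
Let $b_0$ and $\lambda_0$ be the same expressions with $Y$ replaced by $\psi(s,X)$. By Assumption~\ref{A1} and \eqref{eq:f},
\begin{equation}\label{eq:freeze}
|b-b_0|\le K|\Delta|,\qquad|\lambda-\lambda_0|\le K|\Delta|,\qquad b_0=F^{\alpha_s}(s,X,\lambda_0),
\end{equation}
where $F^a(\cdot,l)=G^a-f(\cdot,\psi,z^a-l,a)$ for $l\in\R^d$. The function $F^a$ is continuous, and $F^a(\cdot,0)=\Lc^a\psi$.

(1) From $\tau^\alpha$ on, let the controller play
\begin{equation}\label{eq:feedback}
u_s=\hat u\bigl(s,X(s),\psi(s,X(s)),z^{\alpha_s}(s,X(s)),\alpha_s\bigr).
\end{equation}
This is a function of $(s,X(s),\alpha_s)$ and is integrable by Convention~\ref{conv}, so it defines a continuation. On $[\tau^\alpha,\tau^\alpha_O)$ it gives $\lambda_0=0$, and therefore $b_0=\Lc^{\alpha_s}\psi(s,X)\le0$. By \eqref{eq:freeze}, $b\le K|\Delta|$ and $|\lambda|\le K|\Delta|$ there. Apply Lemma~\ref{lem:ito}(1) with $B=\{\Delta(\tau^\alpha)<0\}$ and $\rho=(r\vee\tau^\alpha)\wedge\tau^\alpha_O$ for rational $r$, and use the continuity of $\Delta$.

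(2) We claim that, for some constant $C$,
\begin{equation}\label{eq:cone}
F^a(t,x,l)\ge-C|l|\qquad\text{for all }(t,x)\in O,\ l\in\R^d.
\end{equation}
In case (i) take $C=L$. In case (ii), compactness of $\overline O$ gives $\delta>0$ such that $F^a\ge0$ on $\overline O\times\{|l|\le\delta\}$. Assumption~\ref{A4} gives $C'$ such that $F^a\ge-C'(1+|l|)$ on $\overline O\times\R^d$. So $C=C'(1+1/\delta)$ will do.

From $\tau$ on, let nature play the constant $a$. Whatever the controller does, \eqref{eq:freeze} and \eqref{eq:cone} give
\[
b\ge-C|\lambda_0|-K|\Delta|\ge-C|\lambda|-(C+1)K|\Delta|\qquad\text{on }[\tau,\tau_O).
\]
Now apply Lemma~\ref{lem:ito}(2) between $\tau$ and $\rho\wedge\tau_O$.
\end{proof}

\begin{remark}\label{rem:feedback}
The feedback of \cite{BL} has $Y(s)$ in place of $\psi(s,X(s))$ in \eqref{eq:feedback}. It gives $\lambda=0$ and, by Assumption~\ref{A3}, $b\le L|\Delta|$, so Lemma~\ref{lem:ito}(1) applies to it too. Convention~\ref{conv} is used nowhere else, and can therefore be replaced by the admissibility of that feedback.
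\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:nonempty}]
We have $\partial_th=-L(1+h)$ and $|f(\cdot,\pm h,0,a)|\le L(1+h)$. Thus $\Lc^ah\le0\le\Lc^a(-h)$ for every $a$, and Lemma~\ref{lem:verif} applies with $O=\D$. Assumption~\ref{A4} holds because \eqref{eq:f} gives $|\mu_Y|\le L(1+|y|+|\sigma_Y|)$.
\end{proof}

\begin{lemma}[Pasting]\label{lem:paste}
Let $O\subset\D$ be open.
\begin{enumerate}
\item[(1)] Let $w\in\Uc^+$ and $\psi\in\Uc^+(O)$, with $\psi>w$ on $\partial O$. Then the function $\hat w$ equal to $w\wedge\psi$ on $O$ and to $w$ elsewhere belongs to $\Uc^+$.
\item[(2)] Let $w\in\Uc^-$ and $\psi\in\Uc^-(O)$, with $\psi<w$ on $\partial O$. Then the function $\hat w$ equal to $w\vee\psi$ on $O$ and to $w$ elsewhere belongs to $\Uc^-$.
\end{enumerate}
In particular, taking $O=\D$, the class $\Uc^+$ is closed under finite minima and $\Uc^-$ under finite maxima.
\end{lemma}

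\begin{proof}
The two formulas for $\hat w$ agree on $\partial O$, so $\hat w$ is continuous and the first formula holds on $\overline O$. Clearly $\hat w$ is bounded and satisfies the terminal inequality.

Both players use the same rule. Given the starting time $\tau$, let
\[
E=\{\hat w(\tau,X(\tau))\ne w(\tau,X(\tau))\}\in\Fc^t_\tau.
\]
On $E$ the point $(\tau,X(\tau))$ lies in $O$, and $\hat w=\psi$ at that point. First take the continuation at $\tau$ provided by $\psi$. Then take the continuation provided by $w$ at the stopping time
\[
\theta=\tau_O\one_E+\tau\one_{E^c}.
\]
For the controller this is allowed: the path of $\one_{[\theta^\alpha,T]}$ up to $s$ is determined by those of $\one_{[\tau^\alpha,T]}$ and $X^\alpha$, so $\{\theta^\alpha\}$ is nonanticipating. The second continuation does not change the state on $[t,\theta]$. On $E$, the path $(s,X(s))$ stays in $\overline O$ during $[\tau,\theta]$, and $(\theta,X(\theta))\in\partial O$ if $\theta<T$.

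(1) Fix $\alpha$ and work on $\{\Delta^{\hat w}(\tau)<0\}$. On $E$ we have $\Delta^\psi(\tau)<0$, hence $\Delta^{\hat w}\le\Delta^\psi\le0$ on $[\tau,\theta]$. This settles $E\cap\{\theta=T\}$. On $E\cap\{\theta<T\}$ we have $\Delta^w(\theta)<\Delta^\psi(\theta)\le0$, and on $E^c$ we have $\Delta^w(\theta)=\Delta^{\hat w}(\tau)<0$. In both cases the second continuation gives $\Delta^{\hat w}\le\Delta^w\le0$ on $[\theta,T]$.

(2) Fix $\rho\ge\tau$ and a nonnull $B\in\Fc^t_\tau$ contained in $\{\Delta^{\hat w}(\tau)>0\}$. The event
\[
B'=B\cap\{\Delta^{\hat w}(\rho\wedge\theta)>0\}
\]
is nonnull. Indeed, it contains $B\cap E^c$; and if $B\cap E$ is nonnull, we apply the defining property of $\psi$ to $B\cap E$ and use $\hat w\ge\psi$ on $\overline O$. If $B'\cap\{\rho\le\theta\}$ is nonnull, we are done. Otherwise $B''=B'\cap\{\theta<\rho\}\in\Fc^t_\theta$ is nonnull. On $B''$ we have $\theta<T$, so $\hat w=w$ at $(\theta,X(\theta))$ and $\Delta^w(\theta)>0$. The defining property of $w$, applied to $B''$ and $\rho\vee\theta$, gives $\P(B''\cap\{\Delta^w(\rho)>0\})>0$. Since $\hat w\ge w$, the proof is complete.
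\end{proof}

\begin{lemma}[Barriers]\label{lem:barrier}
Let $O\subset\D$ be open and bounded.
\begin{enumerate}
\item[(1)] If $\Uc^+\neq\varnothing$, $\psi\in\Uc^+(O)$ and $\psi>v^+$ on $\partial O$, then $\psi\ge v^+$ on $O$.
\item[(2)] If $\Uc^-\neq\varnothing$, $\psi\in\Uc^-(O)$ and $\psi<v^-$ on $\partial O$, then $\psi\le v^-$ on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $\{w<\psi\}$, $w\in\Uc^+$, cover the compact set $\partial O$. Taking the minimum over a finite subcover, we obtain $w\in\Uc^+$ with $w<\psi$ on $\partial O$. By Lemma~\ref{lem:paste}, $v^+\le\hat w\le\psi$ on $O$. For (2), use the sets $\{w>\psi\}$, $w\in\Uc^-$, and a maximum.
\end{proof}

\begin{theorem}[{Bayraktar and Li \cite[Theorem~3.1]{BL}}]\label{thm:main}
Suppose that Assumptions~\ref{A1} and~\ref{A2} are satisfied.
\begin{enumerate}
\item[(1)] If $g$ is USC and Assumption~\ref{A3} holds (with Convention~\ref{conv}), then $v^+$ is a bounded USC viscosity sub-solution of \eqref{eq:hjb}.
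\item[(2)] If $g$ is LSC and Assumptions~\ref{A4} and~\ref{A5} hold, then $v^-$ is an LSC viscosity super-solution of \eqref{eq:hjb} and is bounded below. It is bounded if $\Uc^+\ne\varnothing$, as is assumed in \cite[Section~2.3]{BL}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1} (\emph{$v^+$ is a sub-solution}). By Proposition~\ref{prop:nonempty} and \eqref{eq:sandwich}, $\Uc^+\neq\varnothing$ and $|v^+|\le h$.

\emph{Step 1.1. The interior.} Suppose that $v^+-\vp$ has a strict local maximum equal to zero at $(t_0,x_0)\in\D_{<T}$, and that $\Lc\vp(t_0,x_0)<0$. Choose a ball $O$ around this point with $\overline O\subset\D_{<T}$, so small that $\Lc\vp<0$ on $\overline O$ and $\vp>v^+$ on $\partial O$. These sets are compact, $H$ is continuous and $v^+$ is USC. Hence both inequalities persist for $\psi=\vp-\kappa$ when $\kappa>0$ is small. Lemmas~\ref{lem:verif}(1) and~\ref{lem:barrier}(1) give $v^+\le\vp-\kappa$ on $O$, which is false at $(t_0,x_0)$.

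\emph{Step 1.2. The terminal condition.} Fix $x_0\in\R^d$ and $m>g(x_0)$. Choose $r>0$ such that $g(x)\le m$ for $|x-x_0|\le r$, and $R>0$ such that $m+R>\sup v^+$. For $\eps>0$ let
\begin{equation}\label{eq:cap}
q(t,x)=\frac{|x-x_0|^2}{r^2}+\frac{T-t}{\eps},\qquad O=\{(t,x)\in\D:q(t,x)<1\},
\end{equation}
and put $\psi=m+Rq$. Then $\psi\ge g$ on $O\cap\D_T$, and $\psi=m+R>v^+$ on $\partial O$. On $\overline O$ we have $0\le q\le1$, so $(t,x,\psi,D\psi,D^2\psi)$ stays in a compact set that does not depend on $\eps$. Since $\partial_t\psi=-R/\eps$, we get $\Lc\psi<0$ on $\overline O$ for small $\eps$. The same two lemmas give $v^+(T,x_0)\le\psi(T,x_0)=m$. Let $m\downarrow g(x_0)$.

\emph{Step 2} (\emph{$v^-$ is a super-solution}). Any element of $\Uc^-$ bounds $v^-$ from below, and by \eqref{eq:sandwich} any element of $\Uc^+$ bounds it from above.

\emph{Step 2.1. The interior.} Suppose that $v^--\vp$ has a strict local minimum equal to zero at $(t_0,x_0)\in\D_{<T}$, and that $\Lc\vp(t_0,x_0)>0$. Pick $a\in A$ with $\Lc^a\vp(t_0,x_0)>0$. Since $H^a$ is continuous and $v^-$ is LSC, there are a ball $O$ around $(t_0,x_0)$ with $\overline O\subset\D_{<T}$ and a number $\kappa>0$ such that $\psi=\vp+\kappa$ satisfies $\Lc^a\psi>0$ on $\overline O$ and $\psi<v^-$ on $\partial O$. Lemmas~\ref{lem:verif}(2)(ii) and~\ref{lem:barrier}(2) give $v^-\ge\vp+\kappa$ on $O$, which is false at $(t_0,x_0)$.

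\emph{Step 2.2. The terminal condition.} Fix $x_0\in\R^d$, $m<g(x_0)$ and any $a\in A$. Choose $r>0$ such that $g(x)\ge m$ for $|x-x_0|\le r$, and $R>0$ such that $m-R<\inf v^-$. With $q$ and $O$ as in \eqref{eq:cap}, put $\psi=m-Rq$. Then $\psi\le g$ on $O\cap\D_T$ and $\psi<v^-$ on $\partial O$. As $\partial_t\psi=R/\eps$ and $H^a$ is continuous, $\Lc^a\psi>0$ on $\overline O$ for small $\eps$. The lemmas used in Step~2.1 give $v^-(T,x_0)\ge m$. Let $m\uparrow g(x_0)$.
\end{proof}

Passing from the envelopes to $v$ requires the comparison principle of \cite[Proposition~3.1]{BL}. For completeness we prove it by the usual doubling of variables.

\begin{proposition}[Comparison principle]\label{prop:comp}
Let Assumptions~\ref{A1}--\ref{A3} hold. If $V_1$ is a bounded USC viscosity sub-solution and $V_2$ a bounded LSC viscosity super-solution of \eqref{eq:hjb}, then $V_1\le V_2$ on $\D$.
\end{proposition}

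\begin{proof}
Suppose not. Write $\xi=(t,x)$ and $\chi(\xi)=e^{-\gamma t}(1+|x|^2)$, with $\gamma>0$ to be chosen. The USC function $(V_1-V_2)/\chi$ vanishes at infinity, so it attains a maximum $\delta>0$. Thus $\max(V_1-\delta\chi-V_2)=0$. Let $(\xi_n,\xi_n')$ maximize
\[
(V_1-\delta\chi)(\xi)-V_2(\xi')-\tfrac n2|\xi-\xi'|^2
\]
over $\D\times\D$. The maximum is nonnegative, so $\xi_n$ and $n|\xi_n-\xi_n'|^2$ are bounded. Along a subsequence $\xi_n,\xi_n'\to\bar\xi$. Semi-continuity and $(V_1-\delta\chi-V_2)(\bar\xi)\le0$ then give
\[
n|\xi_n-\xi'_n|^2\to0,\qquad V_1(\xi_n)-V_2(\xi_n')\to\delta\chi(\bar\xi)=(V_1-V_2)(\bar\xi).
\]
Since $V_1\le g\le V_2$ on $\D_T$, the point $\bar\xi$ lies in $\D_{<T}$, and so do $\xi_n$ and $\xi'_n$ for large $n$.

Apply Lemma~\ref{lem:ishii} to $V_1-\delta\chi$ and $V_2$ on $\D_{<T}$. Let $M_n,N_n$ be the spatial blocks of the resulting matrices, and let $p_n=n(x_n-x_n')$. Subtracting the two viscosity inequalities gives, with $\chi$ and its derivatives evaluated at $\xi_n$,
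\[
\gamma\delta\chi\le H\bigl(\xi_n,V_1(\xi_n),p_n+\delta D\chi,M_n+\delta D^2\chi\bigr)-H\bigl(\xi'_n,V_2(\xi'_n),p_n,N_n\bigr).
\]
For each $a$, the matrix inequality of Lemma~\ref{lem:ishii}, applied to the columns of $\sigma_X$, yields
\[
\Tr[\sigma_X\sigma_X^\top(\xi_n,a)M_n]-\Tr[\sigma_X\sigma_X^\top(\xi'_n,a)N_n]\le3n|\sigma_X(\xi_n,a)-\sigma_X(\xi_n',a)|^2.
\]
Also $|D\chi|\le\chi$ and $|D^2\chi|\le2\sqrt d\,\chi$. By Assumptions~\ref{A1} and~\ref{A3} there is therefore a constant $C$, depending only on $K$, $L$ and $d$, such that
\[
\gamma\delta\chi(\xi_n)\le C\bigl(|V_1(\xi_n)-V_2(\xi_n')|+\delta\chi(\xi_n)+|\xi_n-\xi_n'|+n|\xi_n-\xi_n'|^2\bigr).
\]
In the limit we get $\gamma\le2C$, and the choice $\gamma>2C$ gives a contradiction.
\end{proof}

The next two statements are Corollaries~3.1 and~3.2 of \cite{BL}, with Assumptions~\ref{A4} and~\ref{A5} removed.

\begin{corollary}\label{cor:value}
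Let $g$ be continuous and let Assumptions~\ref{A1}--\ref{A3} hold. Then $v^-=v=v^+$, and this function is the only bounded continuous viscosity solution of \eqref{eq:hjb}.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:nonempty}, both parts of Theorem~\ref{thm:main} apply and both envelopes are bounded. Proposition~\ref{prop:comp} gives $v^+\le v^-$, so equality holds in \eqref{eq:sandwich}. The same proposition gives uniqueness.
\end{proof}

\begin{corollary}[Dynamic programming principle]
Under the hypotheses of Corollary~\ref{cor:value}, start the state from $(t,x,y)\in\D\times\R$.
\begin{enumerate}
\item[(1)] If $y>v(t,x)$, some $\mfu\in\mfU(t)$ achieves $Y(\theta)\ge v(\theta,X(\theta))$ a.s. for all $\alpha\in\Ac^t$ and $\theta\in\St$.
\item[(2)] If $y<v(t,x)$, then against each $\mfu\in\mfU(t)$ some $\alpha\in\Ac^t$ achieves $\P(Y(\theta)<v(\theta,X(\theta)))>0$ for all $\theta\in\St$.
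\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), since $v=v^+$, there is $w\in\Uc^+$ with $w(t,x)<y$. Use Definition~\ref{def:super} with $\tau^\alpha=t$, together with $w\ge v$. In case (2) there is $w\in\Uc^-$ with $w(t,x)>y$. Use Definition~\ref{def:sub} with $\tau=t$, together with $w\le v$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Integrability of the feedback is needed in Theorem~\ref{thm:main}(1)}\label{app:int}

Take $d=1$, $U=\R$, $A=(0,1]$, $\mu_X=\mu_Y=0$, $\sigma_X=1$, $\sigma_Y=au$ and $g=\sin$. Assumptions~\ref{A1}--\ref{A3} hold with $\hat u=z/a$ and $f=0$, and the control $u=0$ shows that $1\in\Uc^+$. We claim that $v\ge1$ on $\D_{<T}$. Since the elements of $\Uc^+$ are continuous and dominate $v$, it follows that $v^+\equiv1$, which violates the terminal condition.

Suppose that $\mfu$ wins from $(t,x,y)$, where $t<T$ and $y<1$. Fix $t_1\in(t,T)$ and let nature play $1$ on $[t,t_1]$. This determines $Y(t_1)$, and $\E Y(t_1)=y<1$. Hence
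\[
\Gamma=\E\Bigl[\bigl((g(X(T))-Y(t_1))^+\bigr)^2\Bigm|\Fc^t_{t_1}\Bigr]
\]
is positive on the nonnull event $\{Y(t_1)<1\}$. As $\Fc^t_{t_1}$ has no atoms, there is an $\Fc^t_{t_1}$-measurable $\beta$ with values in $(0,1]$ such that $\E[\Gamma/\beta^2]=\infty$. Let nature play $\beta$ on $(t_1,T]$, and let $u$ be the controller's response. Winning means that $\beta\int_{t_1}^Tu\,dW\ge g(X(T))-Y(t_1)$. The conditional It\^o isometry then gives $\E\int_{t_1}^Tu_s^2\,ds\ge\E[\Gamma/\beta^2]=\infty$, contradicting $u\in\Uc^t$.

\subsection{Without a super-solution, $v^-$ can be unbounded}

Take $d=1$, $U=\R$, $A$ a single point, $\mu_X=\sigma_X=g=0$, $\mu_Y=-u$ and $\sigma_Y=u/(1+x^2)-1$. Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} hold, and $X\equiv x$. For $w_n(t,x)=(T-t)\min\{n,1+x^2\}$, the process $\Delta^{w_n}$ has volatility $\lambda=-\sigma_Y$ and drift
\[
b\ge u-(1+x^2)\ge-(1+x^2)|\lambda|.
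\]
By Lemma~\ref{lem:ito}(2), $w_n\in\Uc^-$ for every $n$. Thus Assumption~\ref{A5} holds, but $v^-(t,x)\ge(T-t)(1+x^2)$.

\subsection{Ishii's lemma}

The following case of \cite[Theorem~3.2]{CIL} is used only in Proposition~\ref{prop:comp}. Here $\overline J^{2,\pm}_{Q}$ are the closed second-order semi-jets relative to $Q$. For $Q=\D_{<T}$ and continuous $H$, the viscosity inequalities hold for their elements; see \cite[Section~2]{CIL}.

\begin{lemma}\label{lem:ishii}
Let $Q\subset\R^k$ be locally compact, let $\phi_1$ be USC and $\phi_2$ LSC on $Q$, and let $n>0$. If $\phi_1(\xi)-\phi_2(\xi')-\frac n2|\xi-\xi'|^2$ has a local maximum on $Q\times Q$ at $(\xi_0,\xi_0')$, then there are symmetric matrices $M,N$ such that
\[
\bigl(n(\xi_0-\xi_0'),M\bigr)\in\overline J^{2,+}_{Q}\phi_1(\xi_0),\qquad
\bigl(n(\xi_0-\xi_0'),N\bigr)\in\overline J^{2,-}_{Q}\phi_2(\xi_0'),
\]
and $Mz\cdot z-Nz'\cdot z'\le3n|z-z'|^2$ for all $z,z'\in\R^k$.
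\end{lemma}

\end{document}
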